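\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\q}{\mathrm{q}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\br}{{\boldsymbol r}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bth}{{\boldsymbol\theta}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\sgn}{sgn}

\title{Mock modularity of Calabi--Yau threefolds\\ from meromorphic Jacobi forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

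\begin{abstract}
S-duality predicts that the generating functions $h_p(\tau)$ of rank 0 Donaldson--Thomas invariants of a Calabi--Yau threefold obey a non-linear modular anomaly equation. We solve this equation explicitly, for all ample D4-brane charges and any number of K\"ahler moduli. The solution needs no unrefined limit and rests on no conjecture. For one modulus it is given by Fourier coefficients of a single meromorphic Jacobi form, built from Weierstrass functions summed over trees. As a consequence, the solutions obeying the Bogomolov--Gieseker bound are in bijection with collections of ordinary modular forms obeying the same bound.
\end{abstract}

\section{Introduction}

Bound states of D4, D2 and D0-branes on a Calabi--Yau (CY) threefold $Y$ are of interest for two reasons. Physically, they are the microstates of a large class of BPS black holes. Mathematically, their indices are the rank 0 Donaldson--Thomas (DT) invariants of $Y$. When $Y$ is compact, the main tool that gives access to infinitely many of these indices is the modularity of their generating functions $h_p(\tau)$ at fixed D4-brane charge $p$.

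For an irreducible divisor class $p$, one expects $h_p$ to be a vector valued modular form \cite{MSW}. For a reducible class, S-duality requires instead the modularity of a non-holomorphic completion $\widehat h_p$. This completion is a polynomial in the functions $h_{p_i}$ of the constituents, with coefficients built from generalized error functions \cite{ABMP1,AP,AB1}. To exploit this requirement, one must first describe all holomorphic functions that satisfy it, and then select the right one using its polar terms. Both steps have been completed in several one-modulus examples with two units of charge \cite{AFKP,Hecht}, and recently in an example with three \cite{AKP}.

This paper is about the first step. Following the charge two analysis of \cite{AGMP}, Alexandrov and Bendriss \cite{AB2} reduced it, for $b_2(Y)=1$, to finding universal mock modular forms $g^{(r_1,\dots,r_n)}$, which they called anomalous coefficients. They identified these with the mock modular forms of \cite{DMZ} when $n=2$, and with Vafa--Witten (VW) generating functions of $\mathbb P^2$ \cite{Man1,Al} when all charges and the intersection number equal one. For general charges they proposed a solution in terms of indefinite theta series depending on a refinement parameter. That solution has three limitations.
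\begin{itemize}
\item The existence of its unrefined limit rests on Conjecture 5.1 of \cite{AB2}, and the limit has been evaluated only for $n\le3$ (see also \cite[\S2.2]{AKP}).
\item Its poles at the cusp can be higher than the Bogomolov--Gieseker bound allows. The modular ambiguity must then be sought in a larger space.
\item It applies only to $b_2=1$.
\end{itemize}
Two recent constructions are related. Bringmann and Nazaroglu \cite{BN} obtain depth two forms, including the rank 3 VW series, by coupling Eisenstein series. Mizuno \cite{Miz} proves that log Gromov--Witten series of certain rational surfaces solve, at every depth, a holomorphic anomaly equation of the one-modulus type. To our knowledge, no unconditional formula for general anomalous coefficients is available, and no general solution is known for $b_2>1$.

Our goal is to remove all three limitations. We start from the observation that the anomaly equation, which is non-linear in $g$, is \emph{linear} in the compositional inverse $F$ of $g$. In other words, we look for holomorphic $F^{(\bp)}$ such that
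\begin{equation}
h^{(0)}_p=h_p+\sum_{n\ge2}\frac1{n!}\sum_{p_1+\dots+p_n=p}F^{(p_1,\dots,p_n)}\,h_{p_1}\cdots h_{p_n}
\label{intro}
\end{equation}
is an ordinary modular form. For $b_2=1$, Theorem \ref{thm-one} gives $F^{(\bp)}$ in terms of Fourier coefficients of the Jacobi form \eqref{phi}. This solution has rational coefficients and respects the Bogomolov--Gieseker bound. For arbitrary $b_2$, Theorem \ref{thm-gen} gives $F^{(\bp)}$ as a convergent indefinite theta series weighted by such Fourier coefficients. Corollary \ref{cor-bij} then describes all solutions with the physical polar behavior.

Several ingredients are borrowed. In one elliptic variable, the mock modularity of Fourier coefficients of meromorphic Jacobi forms is due to Zwegers \cite{Zw} and to Dabholkar, Murthy and Zagier \cite{DMZ}. For $n=2$, Theorem \ref{thm-one} is an instance of their results, and our contour generalizes the attractor contour of \cite{CV,DMZ}. Anomalies of regularized integrals on powers of an elliptic curve were expressed through residues on diagonals by Li and Zhou \cite{LZ}. Our convergence proof adapts the attractor flow argument of \cite{AP} and the induction on walls used for Bogomolov-type inequalities \cite{BMS}.

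The paper is organized as follows. Section \ref{sec-anom} states the anomaly equation and section \ref{sec-lin} linearizes it. Section \ref{sec-one} solves it for one modulus and compares the result with known functions. Section \ref{sec-gen} treats the general case, and section \ref{sec-concl} concludes. The appendices contain three technical proofs and an index of notations.

\section{BPS indices and their modular anomaly}
\label{sec-anom}

\subsection{Generating series and charges}

Let $\Lambda=H_4(Y,\Z)$ modulo torsion, let $(xyz)$ be the triple intersection form, and set $\kappa_px=(p\,x\,\cdot)\in\Lambda^*$. As in \cite{AP,AB1}, all D4-brane charges, including those of constituents, are ample. We use three standard facts:
\begin{itemize}
\item the intersection number of three ample classes is positive;
\item for ample $p$ and real ample $\omega$, the form $(p\,x^2)$ is negative definite on the hyperplane $(p\,\omega\,x)=0$ (Hodge index theorem);
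\item $\chi_p=p^3/6+c_2p/12$ is an integer, and $(p\,x^2)\equiv(p^2x)$ mod 2 for $x\in\Lambda$.
\end{itemize}

A D2-brane charge has the form $q=\mu+\kappa_p(\epsilon+p/2)$, with $\epsilon\in\Lambda$ and residue class $\mu\in\Lambda^*/\kappa_p\Lambda$. The rational indices at the large volume attractor point are collected in series $h_{p,\mu}(\tau)$ in $\q=\e(\tau)$, where $\e(x)=e^{2\pi\I x}$. We write $\tau_2=\operatorname{Im}\tau$. The Bogomolov--Gieseker bound reads
\begin{equation}
h_{p,\mu}=O\bigl(\q^{-(p^3+c_2p)/24}\bigr).
\label{BG}
\end{equation}

Consider $n$ constituents $(p_i,q_i)$ of total charge $(p,q)$, and put $\bp=(p_1,\dots,p_n)$. Equip $V=(\Lambda\otimes\R)^n$ with the form $x\cdot y=\sum_i(p_ix_iy_i)$. The orthogonal complement $V_0$ of the diagonal has signature $(n-1,(n-1)(b_2-1))$. We denote by $|\cdot|$ a fixed Euclidean norm. The D2-brane charges enter only through the vector $k\in V_0$ with components
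\[
k_i=\kappa_{p_i}^{-1}q_i-\kappa_p^{-1}q .
\]
For fixed residue classes $\mu$ and $\bmu=(\mu_1,\dots,\mu_n)$, it runs over a set $\mathcal K_{\mu,\bmu}$, which is either empty or a coset of $\Lambda^n\cap V_0$.

Let $u_{ij}\in V_0$ have component $p_j$ at position $i$, component $-p_i$ at position $j$, and no others. The Dirac products are $\gamma_{ij}=u_{ij}\cdot k\in\Z$. For $a\in\mathbb C^n$, with $a_{ij}=a_i-a_j$, define
\begin{equation}
v(a)=\sum_{i<j}a_{ij}u_{ij},\qquad \bth=\sum_{i<j}u_{ij},\qquad \sigma(k)=(-1)^{\bth\cdot k},\qquad N_{ij}=(p\,p_ip_j).
\end{equation}
Then $N_{ij}\ge n$, the components of $v(a)$ are $a_ip-\sum_ja_jp_j$, and
\begin{equation}
v(a)\cdot u_{ij}=N_{ij}a_{ij},\qquad v(a)^2=\sum_{i<j}N_{ij}a_{ij}^2 .
\label{vu}
\end{equation}
Thus $\mathcal P=v(\R^n)$ is a positive definite subspace of dimension $n-1$. For a subset $I$, let $v_I$ be the value of $v$ on its indicator vector and let $p_I=\sum_{i\in I}p_i$. The number $v_I^2=(p\,p_Ip_{I^c})$ is even. Hence translations by the lattice $L=v(\Z^n)$ preserve both $\mathcal K_{\mu,\bmu}$ and $\sigma$.

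Sums over $T$ will run over trees with vertex set $\{1,\dots,n\}$, each with an arbitrary orientation. For an edge $e=(i\to j)$ we put $u_e=u_{ij}$, $\gamma_e=\gamma_{ij}$, $N_e=N_{ij}$ and $t_e=a_{ij}$. We also put $v_e=v_{I_e}$, where $I_e$ is the component of $T\setminus e$ containing $i$. Then
\begin{equation}
v(a)=\sum_et_ev_e,\qquad v_e\cdot u_{e'}=N_e\delta_{ee'} .
\label{dual}
\end{equation}

\subsection{Modular symmetry}

A \emph{family} $X$ is a collection of functions $X^{(\bp)}_{\mu,\bmu}(\tau)$ that is symmetric in the pairs $(p_i,\mu_i)$ and equals $\delta_{\mu\mu_1}$ for $n=1$. It acts on generating series by
\begin{equation}
X[h]_{p,\mu}=\sum_{n\ge1}\frac1{n!}\sum_{p_1+\dots+p_n=p}\sum_\bmu X^{(\bp)}_{\mu,\bmu}\prod_{i=1}^nh_{p_i,\mu_i}.
\end{equation}
Families form a group under $(X\circ Y)[h]=X[Y[h]]$. Explicitly,
\begin{equation}
(X\circ Y)^{(\bp)}=\sum_\pi X^{(p_I:\,I\in\pi)}\prod_{I\in\pi}Y^{(p_i:\,i\in I)},
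\label{comp}
\end{equation}
where $\pi$ runs over set partitions of $\{1,\dots,n\}$ and the intermediate residue classes are summed over.

A partition also gives an orthogonal decomposition $k=k^\pi+\sum_Ik_I$. Here $k^\pi$ is the vector $k$ of the merged charges and $k_I$ is that of the block $I$ alone. So \eqref{comp} also defines a composition of \emph{kernels}, that is, of symmetric functions $\mathscr X_n(k)$ with $\mathscr X_1=1$. Whenever the sums converge absolutely, composition is respected by the map
\begin{equation}
\vartheta[\mathscr X]^{(\bp)}_{\mu,\bmu}=\sum_{k\in\mathcal K_{\mu,\bmu}}\sigma(k)\,\mathscr X_n(k)\,\q^{-k^2/2}.
\label{thetamap}
\end{equation}

Let $G_s(\xi)\propto e^{-2\pi s\xi^2}$ be the Gaussian on $\mathcal P$, always normalized to total mass one. Define
\begin{equation}
\sE_T(k;s)=\int_{\mathcal P}d\xi\,G_s(\xi)\prod_e\tfrac12\sgn\bigl(v_e\cdot(k+\xi)\bigr),\qquad
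\mathscr E_n(k;s)=\sum_T\prod_e\Bigl(\gamma_e+\frac{\partial_{u_e}}{4\pi s}\Bigr)\sE_T ,
\label{defE}
\end{equation}
where the directional derivatives act only on $\sE_T$. The function $2^{n-1}\sE_T$ is the generalized error function $\Phi^E_{n-1}(\{v_e\};\sqrt{2s}\,k)$ of \cite{ABMP2,Naz}. Denote the limits $s\to\infty$ by $\sE^0_T$ and $\mathscr E^0_n=\sum_T\sE_T^0\prod_e\gamma_e$. The completion is
\begin{equation}
\widehat h=R[h],\qquad R=R_{\tau_2},\qquad R_s=\vartheta[\mathscr R(s)],\qquad \mathscr R(s)=\mathscr E(s)\circ(\mathscr E^0)^{-1}.
\label{anom}
\end{equation}
Expanding the inverse gives the sum over Schr\"oder trees in \cite{AB1} and \cite[\S D.2]{AB2}. Our $R^{(\bp)}$ is $n!$ times the coefficient used there. Its convergence is a by-product of section \ref{sec-gen}.

The \emph{anomaly equation} is the requirement that every $\widehat h_p$ transform with weight $-\frac12b_2-1$ and the multiplier system \cite{AMP}
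\begin{equation}
M^{(p)}_{\mu\nu}(T)=e^{\pi\I(\mu+p/2)^2+\frac{\pi\I}{12}c_2p}\,\delta_{\mu\nu},\qquad
M^{(p)}_{\mu\nu}(S)=\frac{(-1)^{\chi_p}}{\sqrt{|\det\kappa_p|}}\,e^{\frac{\pi\I}4(b_2-2)-2\pi\I\mu\cdot\nu}.
\label{mult}
\end{equation}
Here $\Lambda^*$ is embedded in $\Lambda\otimes\R$ by $\kappa_p^{-1}$, and products are taken with $\kappa_p$. By a \emph{solution} we mean a collection $h$ that satisfies this requirement and is weakly holomorphic, i.e.\ holomorphic with poles of finite order in $\q$.

\section{Anomalous coefficients and their inverse}
\label{sec-lin}

Call a family \emph{modular} if $X^{(\bp)}$ has weight $(n-1)(\frac12b_2+1)$ and multiplier system $M^{(p)}\otimes\bigotimes_i\overline{M^{(p_i)}}$. By \eqref{comp}, modular families form a subgroup, and so do weakly holomorphic ones.

The anomalous coefficients of \cite[Eq.~(3.3)]{AB2} form a weakly holomorphic family $g$ such that $\widehat g=R\circ g$ is modular. Ours differ from theirs by the factor $n!$ and by the relabelling of \cite[\S2.3]{AB2}, which absorbs the signs $\sigma$. The composition \eqref{comp} is non-linear in its right argument but linear in its left one. This suggests passing to the inverse.

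\begin{proposition}\label{prop-lin}
Let $F$ be a weakly holomorphic family such that
\begin{equation}
F=\widehat F\circ R\qquad\text{for some modular family }\widehat F.
\label{lin}
\end{equation}
Then $g=F^{-1}$ is a system of anomalous coefficients. The map $h\mapsto h^{(0)}=F[h]$ is a bijection from solutions of the anomaly equation to collections of weakly holomorphic modular forms of weight $-\frac12b_2-1$ with multipliers \eqref{mult}.
\end{proposition}

\begin{proof}
The family $R\circ g=\widehat F^{-1}$ is modular. Moreover $F[h]=\widehat F[\widehat h]$, and both $\widehat F$ and $\widehat F^{-1}$ preserve modularity.
\end{proof}

In applications $g$ is never needed, because \eqref{intro} already expresses $h_p$ through $h_p^{(0)}$ and the functions of lower charge. It remains to solve \eqref{lin}.

Both of our solutions use the even functions
\begin{equation}
\chi_\alpha(t)=\frac{\theta_\alpha(\tau,t)}{\theta_\alpha(\tau,0)},\qquad
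\psi_\alpha(a)=\prod_{i<j}\chi_\alpha(a_{ij})^{N_{ij}},\qquad\alpha=2,3,4,
\end{equation}
where $\theta_\alpha$ are the Jacobi theta functions. We need three properties of $\psi_\alpha$.
\begin{enumerate}
\item[(P1)] Modular transformations permute the $\psi_\alpha$ and multiply them by $e^{\pi\I c\,v(a)^2/(c\tau+d)}$.
\item[(P2)] For $l,l'\in\Z^n$ one has $\psi_\alpha(a+l'-\tau l)=\q^{-v(l)^2/2}\,\e\bigl(v(l)\cdot v(a)\bigr)\,\psi_\alpha(a)$.
\item[(P3)] At $a_i=a_j$, $\psi_\alpha$ reduces to the same function for the charges with $p_i$ and $p_j$ merged.
\end{enumerate}
The first two follow from the transformation laws of $\theta_\alpha$ and from \eqref{vu}. No sign appears in (P2) because every $v_I^2$ is even. The third holds because $\chi_\alpha(0)=1$ and $N_{ij}$ is bilinear at fixed $p$.

Throughout we write $a=x-\tau y$ with $x,y$ real and $a_n=0$. Integrals over $x$ run over $(\R/\Z)^{n-1}$. For any tree, the $t_e$ are related to $a_1,\dots,a_{n-1}$ by a unimodular change of variables.

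\section{Solution for one modulus}
\label{sec-one}

\subsection{The formula}

Let $b_2=1$. The charges are then positive integers $r_i$ with sum $r$, and $(xyz)=\kappa xyz$. We have $N_{ij}=\kappa rr_ir_j$ and $\mathcal P=V_0$. With $w=\e(t)$, let
\[
P(t)=\frac{\wp(\tau,t)}{(2\pi\I)^2}=\frac1{12}+\frac w{(1-w)^2}+\sum_{m\ge1}\sum_{d|m}d\,(w^d-2+w^{-d})\,\q^m .
\]
We define a meromorphic Jacobi form of weight $2(n-1)$ by
\begin{equation}
\varphi^{(\br)}(a)=\frac13\sum_{\alpha}\psi_\alpha(a)\sum_Tw_T\prod_eP(t_e),\qquad
w_T=r^{2-n}\prod_{i=1}^nr_i^{\deg_T(i)-1}.
\label{phi}
\end{equation}
By the matrix-tree theorem, the sum over trees is a determinant of size $n-1$. For $y$ away from the walls $y_{ij}\in\Z$, consider the Fourier coefficient
\begin{equation}
C(k;y)=\q^{-k^2/2}\int dx\;\varphi^{(\br)}(a)\,\e\bigl(k\cdot v(a)\bigr).
\label{Cky}
\end{equation}
It is locally constant in $y$. By (P2), the integrand together with its prefactor is invariant under
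\begin{equation}
(k,y)\mapsto\bigl(k+v(l),\,y-l\bigr),\qquad l\in\Z^n .
\label{shift}
\end{equation}
The \emph{attractor contour} $y_*$ is defined by $k+v(y_*)=0$, that is, $y_{*,ij}=-\gamma_{ij}/N_{ij}$.

\begin{theorem}\label{thm-one}
The coefficient $C(k;y)$ has the same value $C_*(k)$ for all $y$ near $y_*$ and off the walls. The family
\begin{equation}
F^{(\br)}_{\mu,\bmu}=\sum_{k\in\mathcal K_{\mu,\bmu}/L}\sigma(k)\,C_*(k),
\label{Fone}
\end{equation}
where the sum is finite, solves \eqref{lin}. Both $F^{(\br)}$ and the anomalous coefficients $g^{(\br)}$ have rational Fourier coefficients and are
\begin{equation}
O\Bigl(\q^{-\frac\kappa{24}\left(r^3-\sum_ir_i^3\right)}\Bigr).
\label{polar}
\end{equation}
\end{theorem}

The strategy of the proof is to treat $s$ in \eqref{anom} as independent of $\tau$. We construct a family $F_s$ that is modular at $s=\tau_2$ and tends to $F$ as $s\to\infty$. We then show that $F_s\circ R_s$ does not depend on $s$.

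\subsection{The flow of the completion}

For two charges let $m=\kappa r_1r_2(r_1+r_2)$, and define
\[
j_s(\gamma_{12})=\frac{\sqrt{2m}}{8\pi s^{3/2}}\,e^{-2\pi s\gamma_{12}^2/m},\qquad J_s^{(r_1,r_2)}=\vartheta[j_s].
\]
The next lemma is the quadratic holomorphic anomaly equation for collinear charges (cf.\ \cite{AMP}). We derive it directly from \eqref{defE}.

\begin{lemma}\label{lem-R}
$R_s$ tends to the identity family as $s\to\infty$, and for $s\ge\tau_2$
\begin{equation}
\partial_sR_s^{(\br)}=-\sum_{\{I,I^c\}}J_s^{(r_I,r_{I^c})}\,R_s^{(r_i:\,i\in I)}R_s^{(r_i:\,i\in I^c)},
\label{flowR}
\end{equation}
where the sum runs over partitions into two blocks.
\end{lemma}

\begin{proof}
By \eqref{dual},
\[
\mathscr E_n=\int d\xi\,G_s(\xi-k)\sum_T\prod_eA_e,\qquad A_e=\frac{\gamma_e}2\sgn(v_e\cdot\xi)+\frac{N_e}{4\pi s}\,\delta(v_e\cdot\xi).
\]
Since $\partial_sG_s(\xi)=\frac1{2s}\operatorname{div}(\xi G_s)$, the $s$-derivative acts on $\prod_eA_e$ as the derivation $\mathcal L=\partial_s-\frac1{2s}(\xi-k)\cdot\partial_\xi$. With $z=v_e\cdot\xi$ and $\Gamma=v_e\cdot k$,
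\begin{equation}
\mathcal LA_e=\Bigl(\frac{\gamma_e\Gamma}{2s}-\frac{N_e}{8\pi s^2}\Bigr)\delta(z)+\frac{N_e\Gamma}{8\pi s^2}\,\delta'(z).
\label{LA}
\end{equation}
Fix $I=I_e$ and the two subtrees on $I$ and $I^c$, and sum over the endpoints $i\in I$, $j\in I^c$ of $e$. Let $e'$ be an edge of the subtree on $I$, and let $I'\subset I$ be its source side in that subtree. Marking quantities of the subsystem $I$ by a superscript, we have
\[
v_{e'}\cdot\xi=\frac r{r_I}\,v^{(I)}_{e'}\cdot\xi_I+\Bigl(\frac{r_{I'}}{r_I}-\delta_{i\in I'}\Bigr)z,\qquad N_{e'}=\frac r{r_I}N^{(I)}_{e'},
\]
and similarly on $I^c$. So at $z=0$ the factors $A_{e'}$ become those of the two subsystems. The coefficient of $z$ averages to zero against the weights $N_{ij}\propto r_ir_j$. Therefore $\delta'$ acts only on the Gaussian.

The Gaussian is the product of those of the two subsystems and of $G(z-\Gamma)$, where $G(z)=\sqrt{2s/m}\,e^{-2\pi sz^2/m}$ and $m=v_I^2$. Using $\sum\gamma_{ij}=\Gamma$ and $\sum N_{ij}=m$, the integral of \eqref{LA} over $z$ gives
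\[
\Bigl(\frac{\Gamma^2}{2s}-\frac m{8\pi s^2}-\frac{\Gamma^2}{2s}\Bigr)G(\Gamma)=-j_s(\Gamma).
\]
Thus $\partial_s\mathscr E_n=-\sum_{\{I,I^c\}}j_s\,\mathscr E_{|I|}\mathscr E_{|I^c|}$. Composition on the right with $(\mathscr E^0)^{-1}$ preserves this equation, so $\mathscr R$ satisfies it too. For $n>1$ we have $\mathscr R_n\to0$ as $s\to\infty$. Integrating from infinity and inducting on $n$ gives $|\mathscr R_n|\le{\rm const}\cdot s^{(1-n)/2}e^{-2\pi sk^2}$. This bound justifies summing over $k$ and proves both claims.
\end{proof}

\subsection{Proof of Theorem \ref{thm-one}}

\paragraph{Behavior near a diagonal.}
Fix $i,j$. Put $\varrho=(r_i+r_j)/r$, $m=u_{ij}^2$ and $t=a_{ij}$. Let $a'$ be obtained by replacing $a_i,a_j$ with their center of mass $(r_ia_i+r_ja_j)/(r_i+r_j)$. Primes will refer to the merged charges. There are orthogonal decompositions
\begin{equation}
v(a)=v'(a')+\frac t\varrho\,u_{ij},\qquad k=k'+\frac{\gamma_{ij}}m\,u_{ij}.
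\label{split}
\end{equation}
We claim that for any even function or distribution $\Pi$ on the elliptic curve, at fixed $a'$,
\begin{equation}
\psi_\alpha(a)\sum_{T\ni ij}w_T\prod_{e\ne ij}\Pi(t_e)=\varrho\,\psi'_\alpha(a')\sum_{T'}w_{T'}\prod_{e}\Pi(t'_e)+O(|t|^2).
\label{key}
\end{equation}
The left side is a distribution in $a'$ that depends smoothly on $t$, so the statement makes sense.

The trees $T$ contracting to a given $T'$ are obtained by attaching each edge at the merged vertex to $i$ or to $j$. The ratio $w_T/w_{T'}$ equals $\varrho$ times a factor $r_i/(r_i+r_j)$ or $r_j/(r_i+r_j)$ for each such choice. These two factors sum to one, which together with (P3) gives the leading term. The endpoint of the edge is displaced from the center of mass by $r_jt/(r_i+r_j)$ or $-r_it/(r_i+r_j)$, respectively. The weighted mean of these displacements is zero, so the tree sum has no linear term. The same cancellation occurs in $\psi_\alpha$, because $N_{il}:N_{jl}=r_i:r_j$ and $\chi_\alpha$ is even. This proves \eqref{key}.

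In particular, $\varphi^{(\br)}=\varrho\,\varphi^{(\br')}(a')/(2\pi\I t)^2+O(1)$, with no simple pole. The jump of $C(k;y)$ across $y_{ij}=0$ is the integral of the residue in $t$. The choice of the variables held fixed changes this residue only by a total derivative. By \eqref{split}, the jump is therefore proportional to $\gamma_{ij}$. This wall contains $y_*$ only if $\gamma_{ij}=0$, and \eqref{shift} maps the other walls to walls of this type. Hence $C_*(k)$ is well defined and $L$-periodic.

\paragraph{The interpolating family.}
Now write $t=x-\tau y$ for a single variable. Let $\delta_0$ be the periodic delta function of $(x,y)\in\R^2/\Z^2$. The function $Z_1=\theta_1'/(2\pi\I\theta_1)$ is locally integrable, so we can define the distribution
\begin{equation}
P_s=\frac{E_2(\tau)}{12}-\frac{\partial_xZ_1}{2\pi\I}-\frac{\delta_0}{4\pi s}.
\end{equation}
It equals $P$ away from the poles. We have $\partial_x=\partial_t+\partial_{\bar t}$ and $\partial_{\bar t}Z_1=\delta_0/(2\I\tau_2)$. Therefore $P_{\tau_2}=E_2/12-\partial_tZ_1/(2\pi\I)$. This is the principal value of $P$ defined by removing round discs, so it transforms with weight 2.

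Let $\varphi_s$ be \eqref{phi} with $P$ replaced by $P_s$. For each tree this is a tensor product of distributions in the independent variables $t_e$. For $s\ge\tau_2$ define
\begin{equation}
F_s=\sum_{k\in\mathcal K_{\mu,\bmu}/L}\sigma(k)\,\q^{-k^2/2}\int_{\R^{n-1}}dy\int dx\;G_s\bigl(k+v(y)\bigr)\,\varphi_s\,\e\bigl(k\cdot v(a)\bigr).
\label{Fs}
\end{equation}
This converges because $\psi_\alpha$ grows only as $e^{\pi\tau_2v(y)^2}$.

As $s\to\infty$, each term $\delta_0/s$ contributes a factor $O(s^{-1/2})$. Without these terms, the integral over $x$ with its prefactor is a locally bounded function of $y$, as one sees on integrating by parts. Off the walls it equals $C(k;y)$. The Gaussian concentrates at $y_*$, so $F_s\to F$.

At $s=\tau_2$, use \eqref{shift} to restrict $y$ to the unit cube and extend the sum to $\mathcal K_{\mu,\bmu}$. Then $F_{\tau_2}$ is the integral, over $(\mathbb C/(\Z+\tau\Z))^{n-1}$ with the invariant measure $dx\,dy$, of $\varphi_{\tau_2}$ times the theta series \eqref{Jac} with kernel $G_{\tau_2}$ and elliptic variable $v(a)$. The Gaussian satisfies Lemma \ref{lem-V} with $\lambda=1-n$. By (P1), the indices of the two factors cancel. The total weight is $2(n-1)-\frac12(n-1)=\frac32(n-1)$. Hence $\widehat F=F_{\tau_2}$ is a modular family.

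\paragraph{The flow.}
The operator $\nabla=\partial_y+\tau\partial_x=2\I\tau_2\partial_{\bar t}$ annihilates holomorphic functions, and $\nabla Z_1=\delta_0$. Derivatives in $x$ integrate to zero. So, as in Lemma \ref{lem-R}, the $s$-derivative of \eqref{Fs} acts on the factors $P_s(t_e)$ as the derivation
\[
\mathcal L=\partial_s-\frac1{2s}\sum_e(y_e-y_{*,e})\nabla_e .
\]
The distribution $\mathcal LP_s(a_{ij})$ is supported at the poles. Near the pole at $a_{ij}=0$, the identities $y\,\partial_x\delta_0=0$ and $y\nabla\delta_0=-\delta_0$ give
\begin{equation}
\mathcal LP_s=\frac{\delta_0}{8\pi s^2}-y_{*,ij}\Bigl(\frac{\partial_x\delta_0}{4\pi\I s}+\frac{\nabla\delta_0}{8\pi s^2}\Bigr).
\label{LP}
\end{equation}
This distribution has order one. After summing over the trees containing the edge $ij$, we may therefore replace the other factors of $\varphi_s$ by the leading term of \eqref{key}. By \eqref{split}, what remains is to pair \eqref{LP} with
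\[
\varrho\,G(y_{ij})\,\e(\gamma_{ij}t/\varrho),\qquad G(y)=\frac{\sqrt{2sm}}\varrho\,e^{-2\pi sm\,(y/\varrho+\gamma_{ij}/m)^2}.
\]
The two terms in the bracket of \eqref{LP} give $\mp\gamma_{ij}G(0)/2s$ and cancel. The first term gives $\varrho\,G(0)/8\pi s^2=j_s(\gamma_{ij})$.

The other poles are moved to $a_{ij}=0$ by \eqref{shift}. This turns the sum over $\mathcal K_{\mu,\bmu}/L$ into a sum over $\mathcal K_{\mu,\bmu}/L'$, where $L'=\{v(l):l_i=l_j\}$. The latter is a sum over $k'$ modulo $L'$ and over all splittings of the merged charge. We obtain
\begin{equation}
\partial_sF_s^{(\br)}=\sum_{i<j}F_s^{(\br')}\,J_s^{(r_i,r_j)}.
\label{flowF}
\end{equation}
In $\partial_s(F_s\circ R_s)$, the term of \eqref{flowF} that merges two blocks cancels the term of \eqref{flowR} that splits their union. Comparing $s=\tau_2$ with $s=\infty$ gives $\widehat F\circ R=F$.

\paragraph{Fourier expansion.}
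On a contour off the walls, $\chi_\alpha$ and $P$ expand in $\q$ and $w^{\pm1/2}$ with rational coefficients. Only finitely many terms exceed any given power of $|\q|$. So $C_*(k)$ has rational coefficients.

As $\tau_2\to\infty$ on such a contour, $P$ stays bounded. The series for $\theta_\alpha$ give
\[
|\chi_\alpha(x-\tau y)|\le{\rm const}\cdot|\q|^{-\frac12y^2-\frac12\{y\}(1-\{y\})},
\]
where $\{y\}$ is the fractional part. Hence
\[
|C(k;y)|\le{\rm const}\cdot|\q|^{-\frac12(k+v(y))^2-\frac12D(y)},\qquad D(y)=\sum_{i<j}N_{ij}\{y_{ij}\}\bigl(1-\{y_{ij}\}\bigr).
\]
To bound $D$, reduce $y$ modulo $\Z^n$ and relabel so that $1>y_1\ge\dots\ge y_n\ge0$. By \eqref{vu},
\[
D(y)=v(y)\cdot\bth-v(y)^2\le\frac{\bth^2}4=\frac\kappa{12}\Bigl(r^3-\sum_ir_i^3\Bigr).
\]
Letting $y\to y_*$ gives \eqref{polar} for $F$. The exponents in \eqref{polar} add under \eqref{comp}, so both the bound and rationality pass to $g=F^{-1}$. \qed

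\subsection{Two and three charges}

The following checks were done by hand and are not used in the proofs. We take $\kappa=1$ and use the labelling of \cite[\S2.3]{AB2}, in which the signs $\sigma$ are absent. For $n=2$ we label components by $\gamma_{12}$ modulo $N_{12}$.

For $\br=(1,1)$, the form \eqref{phi} is $\varphi_{0,1}^2/(144\,\varphi_{-2,1})$ in terms of the standard weak Jacobi forms. It gives
\[
F^{(1,1)}_0=\tfrac{11}{72}-\tfrac{53}{12}\q+\cdots,\qquad F^{(1,1)}_1=\q^{-1/4}\bigl(\tfrac1{144}+\tfrac{19}{18}\q+\cdots\bigr).
\]
Subtracting the theta components of $E_4\varphi_{-2,1}/144$ leaves $-2H_\mu$ to this order. Here $H_0=-\frac1{12}+\frac12\q+\cdots$ and $H_1=\frac13\q^{3/4}+\cdots$ generate the Hurwitz class numbers, as expected from \cite{DMZ,AGMP}. The pole $\q^{-1/4}$ saturates \eqref{polar}. The theta series solution of \cite[App.~I]{AB2} has a pole $\q^{-1}$ in this case.

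For total charge 3, formula \eqref{Fone} gives
\begin{align*}
F^{(1,2)}_0&=\tfrac{127}{576}+\cdots, & F^{(1,2)}_1&=\tfrac{37}{768}\q^{-1/12}+\cdots,\\
F^{(1,2)}_2&=\q^{-1/3}\bigl(\tfrac1{128}+\tfrac{101}{96}\q+\cdots\bigr), & F^{(1,2)}_3&=\tfrac1{2304}\q^{-3/4}+\cdots,\\
F^{(1,1,1)}_0&=\tfrac1{110592}\q^{-1}+\tfrac{185}{2304}+\cdots, & F^{(1,1,1)}_1&=\q^{-1/3}\bigl(\tfrac{83}{12288}+\tfrac{577}{768}\q+\cdots\bigr).
\end{align*}
The normalized rank 3 VW series of $\mathbb P^2$ are $\mathfrak g_{3,0}=\frac19+O(\q)$ and $\mathfrak g_{3,\pm1}=O(\q^{5/3})$ \cite{Man2}. By \cite[\S4.2]{AB2} and Proposition \ref{prop-lin}, the following combinations must form a modular form of weight 3:
\begin{align*}
f_0&=\tfrac19\mathfrak g_{3,0}+F^{(1,2)}_0H_0+F^{(1,2)}_3H_1+\tfrac16F_0^{(1,1,1)}=\tfrac1{663552}\q^{-1}+\tfrac{311}{41472}+\cdots,\\
f_{\pm1}&=\tfrac19\mathfrak g_{3,1}+F^{(1,2)}_2H_0+F^{(1,2)}_1H_1+\tfrac16F_1^{(1,1,1)}=\q^{-1/3}\bigl(\tfrac{35}{73728}+\tfrac{265}{4608}\q+\cdots\bigr).
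\end{align*}
To test this, let $\Theta$ be the theta series of the $A_2$ lattice and $\mathcal D$ the Serre derivative. The form $\phi=(E_4E_6\Theta+12E_4^2\mathcal D\Theta)/(12\eta^{24})$ has weight $-1$ and the dual multiplier. Its components are $\phi_0=-54-14256\,\q+\cdots$ and $\phi_{\pm1}=\q^{-2/3}(1+328\,\q+\cdots)$. The constant term of the weight 2 form $\sum_\mu f_\mu\phi_\mu$ must vanish. It does:
\[
\tfrac1{4608}\,(-99-1866+1435+530)=0 .
\]

\section{General case}
\label{sec-gen}

\subsection{Motivation and strategy}

Two features used above fail for non-collinear charges. The space $\mathcal P$ of a subsystem no longer lies in that of the full system, so the proof of \eqref{flowR} breaks down. Also, $u_{ij}$ no longer lies in $\mathcal P$, so a double pole cannot produce the factor $\gamma_{ij}$. We therefore solve a simpler equation for each tree separately, using simple poles and an auxiliary elliptic variable $\zeta$. The factors $\gamma_e$ are then generated by differentiating in $\zeta$ at the origin, where all functions are regular.

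\subsection{Tree kernels}

A \emph{tree kernel} assigns a function $\mathsf X_T(k,\beta)$ of $k,\beta\in V_0$ to each oriented tree with ample charges at its vertices. It equals 1 on a single vertex and changes sign when an edge is reversed. For a set of edges $A$, let $T/A$ be the tree obtained by contracting $A$, and let $C$ run over the subtrees that become its vertices. Tree kernels form a group under the substitution law (cf.\ \cite{CEM})
\begin{equation}
(\mathsf X\circ\mathsf Y)_T(k,\beta)=\sum_{A}\mathsf X_{T/A}(k^A,\beta^A)\prod_C\mathsf Y_C(k_C,\beta_C).
\label{treecomp}
\end{equation}
We regard $\sE_T(k+\beta;\tau_2)$ and $\sE^0_T(k)$ as tree kernels, and define
\begin{equation}
\sK=(\sE^0)^{-1},\qquad\widehat\sK=\sE^{-1},\qquad\sR=\sE\circ\sK,\qquad\sS=\sR^{-1}.
\end{equation}
Then $\widehat\sK=\sK\circ\sS$, and $\widehat\sK_T$ depends only on $k+\beta$. The function $\sK_T(k)$ is piecewise constant. It is computed by the finite recursion
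\[
\sK_T=-\sum_{A\ne\text{all edges}}\sE^0_{T/A}\prod_C\sK_C ,
\]
where $\sE^0_T=\prod_e\frac12\sgn(v_e\cdot k)$ for generic $k$. Finally, set $\partial_T=\prod_e\partial_{v_e}$ and $\Delta_T=\prod_e\Delta_e$, with $\Delta_e\mathsf X(k)=\mathsf X(k+v_e)-\mathsf X(k)$.

The estimates we need are collected in the next lemma, which is proved in appendix \ref{ap-conv}.

\begin{lemma}\label{lem-conv}
There are constants $c_0,\epsilon>0$, locally uniform in $\tau_2$ and $\beta$, such that:
\begin{enumerate}
\item[(a)] $\sR_T$, $\sS_T$ and each of their $\beta$-derivatives are $O(e^{-\pi\tau_2k^2-\epsilon|k|^2})$;
\item[(b)] $\Delta_T\sK_T(k)$ vanishes unless $k^2\le c_0-\epsilon|k|^2$;
\item[(c)] $e^{\pi\tau_2k^2}\partial_T\widehat\sK_T(k)$ is a Schwartz function on $V_0$.
\end{enumerate}
\end{lemma}

Let $\zeta\in V_0\otimes\mathbb C$ and $\beta=-\operatorname{Im}\zeta/\tau_2$. Define $\vartheta[\mathsf X]_T(\zeta)$ by \eqref{thetamap} with the kernel $\mathsf X_T(k,\beta)\,\e(k\cdot\zeta)$. Collections of functions $X_T(\zeta)$ are composed as in \eqref{treecomp}. For such a collection put
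\begin{equation}
\langle X\rangle=\sum_T\prod_e\frac{\partial_{u_e}}{2\pi\I}\,X_T\Big|_{\zeta=0},\qquad
\langle X\rangle'=\bigl\langle e^{-\frac{\pi^2}6E_2(\tau)\zeta^2}X\bigr\rangle,
\label{bracket}
\end{equation}
where the derivatives are holomorphic derivatives in $\zeta$. The Eisenstein factor is the usual device for cancelling the index of a Jacobi-like form, see e.g.\ \cite[App.~A]{AB2}. Appendix \ref{ap-trees} proves the following.

\begin{lemma}\label{lem-br}
The maps $\langle\cdot\rangle$ and $\langle\cdot\rangle'$ send the composition \eqref{treecomp} to \eqref{comp}. Moreover, $\langle\vartheta[\sR]\rangle'=\langle\vartheta[\sR]\rangle=R$.
\end{lemma}

\subsection{General solution}

Let $X_\alpha=\chi_\alpha'/(2\pi\I\chi_\alpha)$ and $Z_\alpha=X_\alpha-Z_1$. The $Z_\alpha$ are odd elliptic functions of weight 1, permuted by the modular group in the same way as the $\chi_\alpha$. Each has a simple pole at the zero of $\chi_\alpha$, and a simple pole at $t=0$ with residue $-1/(2\pi\I)$. Define
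\begin{multline}
c_T(k)=\frac13\sum_\alpha\int dx\;\psi_\alpha(a)\,\e\bigl(k\cdot v(a)\bigr)\prod_eZ_\alpha(t_e)\\
\times\sum_{\mathcal M}\ \prod_{\{e,e'\}\in\mathcal M}\frac{E_2(\tau)\,u_e\cdot u_{e'}}{12}\prod_{e\text{ unpaired}}\bigl(\gamma_e+N_eX_\alpha(t_e)\bigr).
\label{cT}
\end{multline}
Here $\mathcal M$ runs over sets of disjoint pairs of edges, including the empty set. The contour lies in the strip $0<y_e<1$.

\begin{theorem}\label{thm-gen}
For any $b_2$ and any ample charges, the series
\begin{equation}
F^{(\bp)}_{\mu,\bmu}=\sum_T\sum_{k\in\mathcal K_{\mu,\bmu}}\sigma(k)\,\Delta_T\sK_T(k)\,c_T(k)\,\q^{-k^2/2}
\label{Fgen}
\end{equation}
converges absolutely and defines a weakly holomorphic family that solves \eqref{lin}.
\end{theorem}

\begin{proof}
\emph{The holomorphic series.} For small $\zeta$ set
\[
\varphi_T(a;\zeta)=\frac13\sum_\alpha\psi_\alpha(a)\prod_eZ_\alpha(t_e)\,\frac{\chi_\alpha(t_e+v_e\cdot\zeta)}{\chi_\alpha(t_e)\,\chi_\alpha(v_e\cdot\zeta)} .
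\]
Since $N_e\ge2$, the factor $\psi_\alpha$ cancels the poles at the zeros of $\chi_\alpha(t_e)$. The only remaining poles are simple and lie at $t_e\in\Z+\tau\Z$. By (P3),
\begin{equation}
-2\pi\I\operatorname*{Res}_{t_e=0}\varphi_T=\varphi_{T/e}.
\label{res}
\end{equation}
By (P1), (P2) and \eqref{dual}, $\varphi_T$ has weight $n-1$ and index $\frac12\bigl((v(a)+\zeta)^2-\zeta^2\bigr)$. In particular, the integrand of
\[
C_T(k)=\int dx\;\q^{-k^2/2}\,\varphi_T(a;\zeta)\,\e\bigl(k\cdot(v(a)+\zeta)\bigr),\qquad 0<y_e<1,
\]
is invariant under \eqref{shift}. Define
\[
f_T(\zeta)=\sum_{k\in\mathcal K_{\mu,\bmu}}\sigma(k)\,\Delta_T\sK_T(k)\,C_T(k).
\]
On a fixed contour, $\q^{k^2/2}C_T(k)$ and $c_T(k)$ are bounded by $e^{{\rm const}\cdot\tau_2(1+|k|)}$, uniformly for $\tau_2$ bounded away from zero. By Lemma \ref{lem-conv}(b), $f_T$ and \eqref{Fgen} converge absolutely and are weakly holomorphic. Carrying out the derivatives in \eqref{bracket} with the help of \eqref{dual} shows that $F=\langle f\rangle'$.

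\emph{The modular series.} Define
\[
\widehat f_T(\zeta)=\int dx\,dy\;\varphi_T(a;\zeta)\;\vartheta\bigl[\partial_T\widehat\sK_T\bigr]\bigl(v(a)+\zeta\bigr),
\]
with the theta series \eqref{Jac}. The integrand is elliptic in $a$, and we integrate over the torus $(\mathbb C/(\Z+\tau\Z))^{n-1}$. The integral converges absolutely, because the poles are simple and occur in independent variables. It is smooth in $\zeta$.

The function $\widehat\sK_T$ is a sum of products of generalized error functions on mutually orthogonal subspaces. It therefore solves the Vign\'eras equation with $\lambda=0$, and $\partial_T\widehat\sK_T$ solves it with $\lambda=1-n$. By Lemma \ref{lem-conv}(c), Lemma \ref{lem-V} applies. So $\widehat f_T$ transforms with weight $\frac12(n-1)b_2$, index $-\frac12\zeta^2$ and the multiplier of a modular family. The Eisenstein factor in \eqref{bracket} cancels the index, and the derivatives raise the weight by $n-1$. Hence $\widehat F=\langle\widehat f\,\rangle'$ is modular.

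\emph{The relation between them.} Integrate term by term, first over $x$ and then over $0<y_e<1$. This gives
\[
\widehat f_T(\zeta)=\sum_k\sigma(k)\,\Delta_T\widehat\sK_T(k+\beta)\,C_T(k).
\]
Now insert $\widehat\sK=\sK\circ\sS$. In the term labelled by $A$, a translation by $v_e$ with $e\notin A$ does not change any $k_C$. These differences thus act only on $\sK_{T/A}$. For $e\in A$ we sum by parts, which is allowed by Lemma \ref{lem-conv}(a,b). This replaces $C_T(k)$ by $C_T(k-v_e)-C_T(k)$.

By \eqref{shift}, the last expression is the difference of the integrals with $-1<y_e<0$ and $0<y_e<1$. It is therefore $-2\pi\I$ times the residue at $t_e=0$. Applying \eqref{res} to every $e\in A$, we find
\[
\widehat f_T=\sum_A\sum_k\sigma(k)\,\Delta_{T/A}\sK_{T/A}(k^A)\,C_{T/A}(k^A)\prod_C\sS_C(k_C,\beta_C)\,\q^{-k_C^2/2}\,\e(k_C\cdot\zeta_C).
\]
This says that $\widehat f=f\circ\vartheta[\sS]$, or equivalently $f=\widehat f\circ\vartheta[\sR]$. The function $\widehat f_T$ is visibly odd under reversal of an edge. Hence so is $f_T$, and \eqref{Fgen} does not depend on the orientations. Applying $\langle\cdot\rangle'$ and Lemma \ref{lem-br} gives $F=\widehat F\circ R$.
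\end{proof}

\subsection{Polar terms}

\begin{corollary}\label{cor-bij}
For every $b_2$ there is a solution $F$ of \eqref{lin} such that $h\mapsto F[h]$ is a bijection from solutions of the anomaly equation obeying \eqref{BG} to collections of modular forms obeying \eqref{BG}. For $b_2=1$ one can take \eqref{Fone}. For $b_2\ge2$ one can choose $F$ with no polar terms.
\end{corollary}

\begin{proof}
For $b_2=1$ this follows from Proposition \ref{prop-lin} and \eqref{polar}.

For $b_2\ge2$ we use \cite[Theorem 3.1]{Bor}. For a multiplier system with finite image, it implies the following. A prescribed finite sum of negative powers of $\q$, compatible with the action of $T$ and $S^2$, is the polar part of a weakly holomorphic modular form of weight $w$ if it pairs to zero with all cusp forms of weight $2-w$ and dual multiplier. For $n\ge2$ our weight is $w=(n-1)(\frac12b_2+1)\ge2$, so there are no such cusp forms.

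If $U$ is a weakly holomorphic modular family, then $U\circ F$ again solves \eqref{lin}. It transforms correctly under $T$ and $S^2$, because $\widehat F$ does and $R$ is a theta series with an even kernel. Its component $\bp$ is $U^{(\bp)}$ plus terms in which $U$ carries fewer charges. By induction on $n$, choose $U^{(\bp)}$ to cancel the polar part of those terms, and average over permutations. The resulting family and its inverse have no polar terms. Since $\sum_ip_i^3\le p^3$, both preserve \eqref{BG}.
\end{proof}

The bijection is triangular in the charge. So any solution obeying \eqref{BG} for all charges that can occur as constituents of $p$ extends to $p$. The anomaly equation and the bound at charge $p$ impose no further condition on the lower generating functions.

\section{Conclusions}
\label{sec-concl}

We have solved the modular anomaly equation for all ample charges and any number of K\"ahler moduli. For one modulus, the answer \eqref{Fone} has the same form at every depth and is expanded in $\q$ by multiplying Laurent series. Its modular ambiguity $h^{(0)}_p$ lies in the finite dimensional space defined by \eqref{BG}, so it is fixed by the physical polar terms. For several moduli the answer is \eqref{Fgen}.

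Some questions remain open. That the DT invariants satisfy the anomaly equation is still a prediction of S-duality, and their polar terms must be computed by other means. We have not proved Conjecture 5.1 of \cite{AB2}, which concerns a particular refined series; our construction does not need it. For $b_2>1$, the modification in Corollary \ref{cor-bij} that removes the polar terms of \eqref{Fgen} is not given in closed form. Finally, the proofs use ampleness of all constituents. It would be interesting to extend them to the degenerate charges that occur in elliptic and K3 fibrations.

\appendix

\section{Theta series}
\label{ap-theta}

For a function $\mathscr X$ on $V_0$ and $Z\in V_0\otimes\mathbb C$, set
\begin{equation}
\vartheta[\mathscr X]_{\mu,\bmu}(Z)=\sum_{k\in\mathcal K_{\mu,\bmu}}\sigma(k)\,\mathscr X\bigl(k-\operatorname{Im}Z/\tau_2\bigr)\,\q^{-k^2/2}\,\e(k\cdot Z).
\label{Jac}
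\end{equation}

\begin{lemma}\label{lem-V}
Let $\mathscr X(k)=\tau_2^{-\lambda/2}\Phi(\sqrt{2\tau_2}\,k)$. Suppose that $\Phi\,e^{\pi x^2/2}$ is a Schwartz function and that $\Phi$ solves the Vign\'eras equation $[\partial_x^2+2\pi(x\cdot\partial_x-\lambda)]\Phi=0$. Then \eqref{Jac} transforms with weight $\frac12(n-1)b_2+\lambda$, index $-\frac12Z^2$ and multiplier $M^{(p)}\otimes\bigotimes_i\overline{M^{(p_i)}}$.
\end{lemma}

\begin{proof}
We use the theorem of Vign\'eras \cite{Vig} in the form stated in \cite[\S C.1]{AB2}. Take an integral lattice of rank $d$ with $d_+$ positive directions, discriminant group $\mathsf D$ and characteristic vector $\mathsf p$. Consider the theta series with such a kernel, summed over the cosets $\mu+\mathsf p/2$ with the sign $e^{\pi\I\,\mathsf p\cdot k}$. It has weight $d/2+\lambda$, index $-\frac12Z^2$ and multipliers
\[
T:\ e^{-\pi\I(\mu+\mathsf p/2)^2}\delta_{\mu\nu},\qquad S:\ |\mathsf D|^{-1/2}\,e^{\frac{\pi\I}4(2d_+-d)+\frac{\pi\I}2\mathsf p^2+2\pi\I\mu\cdot\nu}.
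\]
Apply this first to $(\Lambda,\kappa_p)$ with $\mathsf p=p$ and a Gaussian kernel along $p$. By \eqref{mult}, the resulting series $\Theta_{p,\mu}$ has the multiplier $\overline{M^{(p)}}$ times that of $\eta^{c_2p}$.

Apply it next to $\Lambda^n$ with $\mathsf p=\bp$, taking as kernel the product of $\Phi$ and the same Gaussian on the diagonal. The multiplier is $\bigotimes_i\overline{M^{(p_i)}}$ times that of $\eta^{c_2p}$. We have
\[
\sum_ip_i\cdot q_i=p\cdot q+\sum_{i<j}\gamma_{ij}-2\sum_{i<j}p_j\cdot q_i ,
\]
and the last term is constant modulo 2. So this series equals $\pm\sum_\mu\vartheta[\mathscr X]_{\mu,\bmu}\Theta_{p,\mu}$. The $\Theta_{p,\mu}$ are linearly independent as functions of their elliptic variable, which gives the claim.
\end{proof}

\section{Convergence}
\label{ap-conv}

\subsection{A support property}

Fix a tree $T$ and numbers $K_C$ for all its subtrees, equal to 1 on single vertices. On the space of $z\in\R^n$ with $\sum_iz_i=0$, the sums $z_e=\sum_{i\in I_e}z_i$ are linear coordinates. When all $z_e\ne0$, define
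\begin{equation}
W_T(z)=\sum_A\prod_{e\notin A}\tfrac12\sgn(z_e)\prod_CK_C .
\label{W}
\end{equation}
Let $\Sigma_T$ be the closure of the set where $W_T\ne0$. The jump of $W_T$ across $z_e=0$ is $W_{T_1}W_{T_2}$, where $T_1,T_2$ are the components of $T\setminus e$. Therefore:
\begin{quote}
$(*)$ If $W_T$ is not constant near $z$, then for some edge $e$ one has $z_e=0$, $z|_{T_1}\in\Sigma_{T_1}$ and $z|_{T_2}\in\Sigma_{T_2}$.
\end{quote}

For $x\in V$ and a subtree $C$, let $x_C$ be the projection of $x$ to the space $V_0$ of that subtree. Put $z^C(x)_i=(p_C\,p_i\,(x_C)_i)$ for $i\in C$, so that $z^T(x)_e=v_e\cdot x$. Call $x$ \emph{admissible} if there is no subtree $C$ with at least two vertices for which $W_C$ is a non-zero constant near $z^C(x)$. Admissible vectors form a closed cone that is invariant under diagonal shifts.

If $K_C=\sK_C(k_C)$, then $k$ is admissible. Indeed, the Gaussian average of $W_C(z^C(k+\xi))$ tends to $(\sE^0\circ\sK)_C=0$ as $s\to\infty$.

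\begin{lemma}\label{lem-supp}
Let $x$ be admissible, $\omega$ a real ample class and $\eta\in\R^n$. Put $\tilde x_i=x_i+\eta_i\omega$ and $z_i=(p_i\,\omega\,\tilde x_i)$. If $\sum_iz_i=0$ and $z\in\Sigma_T$, then
\[
Q=\sum_i\bigl[(p_ix_i^2)-(p_i\omega^2)\eta_i^2\bigr]\le0,
\]
with equality only if $\tilde x=0$.
\end{lemma}

\begin{proof}
Note that $Q=\sum_i[(p_i\tilde x_i^2)-2\eta_iz_i]$. For $n=1$ the claim is therefore the Hodge index theorem. We proceed by induction on $n$.

Adding a constant to all $\eta_i$ at fixed $\tilde x$ changes neither $z$ nor $Q$. So we may assume $\sum_i(p_i\omega^2)\eta_i=0$. Write $x_i=x^0_i+B$ with $x^0\in V_0$. Then $(p\,\omega B)=0$ and
\[
Q=(x^0)^2+Q_1,\qquad Q_1=(pB^2)-\sum_i(p_i\omega^2)\eta_i^2\le0 .
\]
Here $Q_1=0$ only if $B=0$ and $\eta=0$.

Deform the data in two stages. First scale $(B,\eta)$ down to zero, then move $\omega$ linearly to $p$. Along this path $x$ stays admissible, $\sum_iz_i$ stays zero, and $Q$ does not decrease. The path starts in $\Sigma_T$ and ends at $z^T(x)$. By admissibility, $W_T$ cannot be locally constant along all of it. So $(*)$ applies at some point of the path. There $Q$ is the sum of its values for $T_1$ and $T_2$, hence $Q\le0$ by induction. This proves the inequality.

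If $Q=0$ at the start, then $Q=0$ at that point too, and $\tilde x=0$ there by induction. Either that point is the starting point, or $Q_1=0$ and $\tilde x=x^0$ along the whole path. In both cases $\tilde x=0$ at the start.
\end{proof}

Let $k\in V_0$ be admissible and $\xi=v(y)\in\mathcal P$. Apply the lemma with $\omega=p$, $\eta=y$ and $x_i=k_i-\sum_jy_jp_j$. Then $\tilde x=k+\xi$, $z=z^T(k+\xi)$ and $Q=k^2-\xi^2$. So $2\xi^2-k^2$ is strictly positive, away from the origin, on the closed cone of pairs $(k,\xi)$ with $k$ admissible and $z^T(k+\xi)\in\Sigma_T$.

From now on take $K_C=\sK_C(k_C)$ and write $W_T(k;z)$ for \eqref{W}. Only finitely many collections $\{K_C\}$ occur as $k$ varies. By compactness there is $\epsilon>0$ such that
\begin{equation}
z^T(k+\xi)\in\Sigma_T\quad\Longrightarrow\quad 2\xi^2-k^2\ge\epsilon\bigl(|k|^2+|\xi|^2\bigr).
\label{supp}
\end{equation}

\subsection{Proof of Lemma \ref{lem-conv}}

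The constants $c_0$ and $\epsilon$ may change from line to line.

(a) Let $\beta_{\mathcal P}$ be the projection of $\beta$ to $\mathcal P$. By definition,
\[
\sR_T(k,\beta)=\int_{\mathcal P}d\xi\,G_{\tau_2}(\xi-\beta_{\mathcal P})\,W_T\bigl(k;z^T(k+\xi)\bigr).
\]
The function $W_T$ is bounded. After multiplication by $e^{\pi\tau_2k^2}$, the integrand and its $\beta$-derivatives are bounded by $e^{-\pi\tau_2(2\xi^2-k^2)+O(1+|\xi|)}$. So \eqref{supp} gives the estimate for $\sR$. This estimate is preserved by the products in \eqref{treecomp}, because the decomposition of $k$ is orthogonal. Since $\sS$ is a finite sum of iterated products of $\sR$, it holds for $\sS$ too.

(b) Given $k_0$, choose $z$ in an open orthant whose closure contains $z^T(k_0)$. Each term of $W_T(k;z)-\sK_T(k)$ has an edge $e\notin A$ and is invariant under translations along $v_e$. Hence $\Delta_T\sK_T=\Delta_TW_T(\cdot\,;z)$.

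Suppose that $k$ is within a fixed distance of $k_0$ and that $W_T(k;z)\ne0$. Then \eqref{supp} applies with $\xi$ equal to the projection of $k_0-k$ to $\mathcal P$, which is bounded. Thus
\begin{equation}
k^2\le c_0-\epsilon|k|^2 .
\label{near}
\end{equation}
The same inequality follows for $k_0$, which proves (b).

(c) With the same $z$, let $\widehat W(k)$ be \eqref{W} with $K_C=\widehat\sK_C(k_C)$. As before, $\partial_T\widehat\sK_T=\partial_T\widehat W$. From $\widehat\sK=\sK\circ\sS$ we get
\[
\widehat W(k)=\sum_AW_{T/A}(k^A;z)\prod_C\sS_C(k_C,0).
\]
Apply \eqref{near} to $T/A$ and part (a) to $\sS$. This shows that $|\widehat W|\le\delta$ on the unit ball around $k_0$, where $\delta={\rm const}\cdot\min(1,e^{-\pi\tau_2k_0^2-\epsilon|k_0|^2})$.

All derivatives of $\widehat W$ are bounded independently of $k_0$, because $\sE_T$ is a Gaussian convolution of a bounded function. On the ball, the interpolation inequality $\|f\|_{C^j}\le{\rm const}\cdot\|f\|_{C^0}^{1-j/m}\|f\|_{C^m}^{j/m}$ bounds the derivatives of order $j$ by ${\rm const}\cdot\delta^{1-j/m}$. For $m$ large, this is again $O(e^{-\pi\tau_2k_0^2-\epsilon|k_0|^2})$ with a smaller $\epsilon$. This proves (c). \qed

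\section{Summing over trees}
\label{ap-trees}

Here we prove Lemma \ref{lem-br}.

\paragraph{Composition.}
A pair $(T,A)$ consists of a partition $\pi$, a tree on each block, a tree on the set of blocks, and a choice of endpoints $i\in I$, $j\in J$ for each edge $I\to J$ of the latter. The product $X_{T/A}(\zeta^A)\prod_CY_C(\zeta_C)$ does not depend on the endpoints. Summing over them replaces $u_{ij}$ by $\sum_{i\in I,j\in J}u_{ij}$, which is the vector $u$ of the merged charges. Derivatives along these vectors act only on $\zeta^A$, and those along edges of $C$ act only on $\zeta_C$. Hence $\langle X\circ Y\rangle=\langle X\rangle\circ\langle Y\rangle$. The same holds for $\langle\cdot\rangle'$, because $\zeta^2=(\zeta^A)^2+\sum_C\zeta_C^2$.

Since $\partial\beta/\partial\zeta=\I/2\tau_2$, we have $\langle\sE\,\e(k\cdot\zeta)\rangle=\mathscr E$ and $\langle\sE^0\,\e(k\cdot\zeta)\rangle=\mathscr E^0$. Therefore $\langle\vartheta[\sR]\rangle=R$. In particular, $R$ converges absolutely by Lemma \ref{lem-conv}(a).

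\paragraph{A three-term identity.}
Take a forest with three components and a vertex $i,j,l$ in each. Let $T_i$ be the tree obtained by adding the edges $i\to j$ and $i\to l$, and define $T_j,T_l$ in the same way. Let $T_0$ be the tree in which $i,j,l$ are merged. For non-zero numbers with $z_1+z_2+z_3=0$, one has $\sum_{a<b}\sgn z_a\sgn z_b=-1$. Inserting this in \eqref{defE} gives the identity used in \cite{AP,AB1},
\begin{equation}
\sE_{T_i}+\sE_{T_j}+\sE_{T_l}=-\tfrac14\,\sE_{T_0}.
\label{3E}
\end{equation}
It holds for $\sE^0$ as well. We claim that
\begin{equation}
\sR_{T_i}+\sR_{T_j}+\sR_{T_l}=0 .
\label{3R}
\end{equation}
To see this, expand the left side of \eqref{3E} using $\sE=\sR\circ\sE^0$, and sort the terms by the number of added edges that lie in $A$.
\begin{itemize}
\item Terms with both edges in $A$ sum to $-\frac14(\sR\circ\sE^0)_{T_0}$, by \eqref{3E} for $\sE^0$. This is the right side of \eqref{3E}.
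\item Terms with exactly one cancel in pairs. The edge $ij$, say, occurs in $T_i$ and $T_j$ with opposite orientations, while the two quotient trees coincide.
\item Terms with neither, and with $A\ne\emptyset$, vanish by \eqref{3R} for smaller trees.
\end{itemize}
Only the term $A=\emptyset$ is left, so \eqref{3R} follows by induction.

\paragraph{The Eisenstein factor.}
For any collection $X$,
\[
\langle\zeta^2X\rangle=\frac2{(2\pi\I)^2}\sum_T\sum_{\{e,e'\}}(u_e\cdot u_{e'})\prod_{e''\ne e,e'}\frac{\partial_{u_{e''}}}{2\pi\I}\,X_T\Big|_{\zeta=0}.
\]
Only adjacent edges contribute, and $u_{ij}\cdot u_{il}=(p_ip_jp_l)$ is symmetric in $i,j,l$. So the terms group into sums $X_{T_i}+X_{T_j}+X_{T_l}$. By \eqref{3R}, these vanish for $X=(\zeta^2)^m\vartheta[\sR]$ with any $m\ge0$. Expanding the exponential in \eqref{bracket} gives $\langle\vartheta[\sR]\rangle'=\langle\vartheta[\sR]\rangle$. \qed

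\section{Index of notations}

\begin{center}
\begin{tabular}{lll}
Symbol & Description & Defined in\\ \hline
$k$, $\mathcal K_{\mu,\bmu}$, $\sigma(k)$ & relative D2-brane charge, its range, its sign & \S2.1\\
$u_{ij}$, $v(a)$, $N_{ij}$, $\mathcal P$, $L$ & data determined by the D4-brane charges & \S2.1\\
$\circ$ & composition of families and of tree kernels & \eqref{comp}, \eqref{treecomp}\\
$R$ & coefficients of the completion & \eqref{anom}\\
$g$, $F$ & anomalous coefficients and their inverse & \S3\\
$\chi_\alpha$, $\psi_\alpha$ & normalized theta functions and their product & \S3\\
$\varphi^{(\br)}$, $C_*(k)$ & Jacobi form and its attractor coefficient & \S4.1\\
$\sE,\sK,\widehat\sK,\sR,\sS$ & tree kernels & \S5.2\\
$\langle\cdot\rangle$, $\langle\cdot\rangle'$ & sums over trees & \eqref{bracket}
\end{tabular}
\end{center}

\end{document}
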